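\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\bth{\bar\theta}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cO{{\cal O}}
\def\hp{\hat\phi}

\begin{document}

\begin{center}
{\LARGE\textbf{The goldstino brane in closed form}}\\[8pt]
{\LARGE\textbf{and de Sitter supergravity as a determinant}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12pt}
\begin{center}\textbf{Abstract}\end{center}
{\small\noindent
We evaluate in closed form the component action of a space-filling goldstino 3-brane coupled to $N=1$, $D=4$ supergravity and chiral matter. The superconformal curvatures drop out of the determinant of the pulled-back supervielbein, which reduces to the determinant of a five-term one-form. Eliminating the auxiliary fields adds exactly one quartic term. We also give the local supersymmetry transformation of the goldstino to all orders. For pure de Sitter supergravity, an explicit field redefinition turns the complete action into the unmodified anti-de Sitter supergravity action plus a single Volkov-Akulov determinant. This determinant contains no curvatures and only first derivatives of the fields.}

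\section{Introduction}

The Volkov-Akulov goldstino \cite{VA} is a standard tool for raising the vacuum energy of four-dimensional supergravity to positive values, notably as a low-energy model of the anti-D3-brane of \cite{KKLT}. Its coupling to supergravity goes back to Volkov and Soroka \cite{VS} and to Deser and Zumino \cite{DZ}. Complete component actions were obtained from a nilpotent chiral multiplet in \cite{BFKP,HY} and extended to general matter in \cite{KW,SWW}. They contain terms with up to four derivatives acting on goldstino bilinears, as well as couplings to the Ricci scalar and to the gravitino curvature. The authors of \cite{BFKP} asked whether their theory can be put in the determinant form of the rigid Volkov-Akulov model.

Bandos, Martucci, Sorokin and Tonin \cite{BMST} gave an answer in superspace. Their goldstino lives on a space-filling 3-brane whose Lagrangian is the determinant of the pulled-back vector supervielbein. They computed the full $\theta$-expansion of this supervielbein, which involves the gravitino curvature, the Riemann tensor and derivatives of the auxiliary fields. The action itself and the goldstino transformation law were worked out to second order in the goldstino. In \cite{BHKMS} the brane was coupled to matter and shown, in superspace, to be equivalent to the constrained superfield models. The Stueckelberg constructions \cite{DGS,BNPZ} also hold to all orders, with the action expressed through a finite supersymmetry transformation and, in \cite{BNPZ}, the transformation law given by a recursion. To our knowledge, a closed component expression for the brane action has not been obtained.

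Here we derive such an expression, with or without matter. For pure supergravity the complete action can be brought to the form
\be\label{main}
S=\frac1{2\kappa^2}\int\d^4x\,e\,\big(R-\bar\psi_\mu\gamma^{\mu\nu\rho}\hat D_\nu\psi_\rho+6m^2\big)
-T\int\d^4x\,\det\Big(\cE^a_\mu-\frac{\kappa^2T}{256}(\bth\theta)^2e^a_\mu\Big),
\ee
where
\be\label{calE}
\cE^a_\mu=e^a_\mu+\frac12\bth\gamma^a\psi_\mu+\frac14\Big(1+\frac m8\bth\theta\Big)\bth\gamma^a\hat D_\mu\theta\,,
\qquad \hat D_\mu=D_\mu+\frac m2\gamma_\mu\,.
\ee
The first term, which we call $S_{\rm SG}$, is the usual anti-de Sitter supergravity action \cite{Townsend}. The derivative $D_\mu$ and the scalar curvature $R$ contain the spin connection with gravitino torsion. The Majorana spinor $\theta(x)$ is the goldstino, and $T>0$ is the brane tension, denoted $f^2$ in \cite{BMST}. The vacuum energy is $T-3m^2/\kappa^2$.

No terms have been omitted in \eqref{main}. It describes the same theory as \cite{BMST}, and hence, by \cite{BHKMS}, the same theory as \cite{BFKP,HY}. It therefore answers the question of \cite{BFKP} at the level of component fields.

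The simplification rests on two facts. A product of more than four undifferentiated $\theta$'s vanishes, and the curvatures of conformal supergravity have spins that cannot be contracted to a scalar with so few $\theta$'s. Section \ref{s:comp} states and derives the results. Section \ref{s:VS} explains the geometric meaning of $\cE^a$. The appendices contain our conventions and the derivation of the goldstino transformation law.

\section{Component form of the 3-brane action}\label{s:comp}

We use the superconformal tensor calculus in the conventions of \cite{FVP}; the rules we need are listed in Appendices \ref{a:conv} and \ref{a:sc}. We write
\be
s=\bth\theta,\qquad p=\bth\gamma_*\theta,\qquad j^a=\bth\gamma_*\gamma^a\theta,\qquad s_{L,R}=\bth P_{L,R}\theta .
\ee
The symbol $\cO(\theta^n)$ stands for terms with at least $n$ \emph{undifferentiated} $\theta$'s, so that $\cO(\theta^5)=0$.

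Let $V$ be a real superconformal primary scalar of Weyl weight 4 and chiral weight 0. It plays the role of a field-dependent tension. Let $\delta_\theta$ be the $Q$-supersymmetry variation with parameter $\theta(x)$, not acting on $\theta$ itself. The brane action is
\be\label{def}
S_{\rm br}=-\int\d^4x\,\det\mathbb E\;V(\theta),\qquad
\mathbb E^a=\exp(\delta_\theta)\,e^a,\qquad V(\theta)=\exp(\delta_\theta)\,V .
\ee
Dressing fields by a finite supersymmetry transformation is a well-known device \cite{VS,IK,DGS,BNPZ}. Our results concern what \eqref{def} evaluates to.

\paragraph{(i) Off-shell action.} At every point, and without using field equations, $\det\mathbb E=\det\tilde e$, where
\be\label{etilde}
\tilde e^a=e^a+\frac12\bth\gamma^a\psi+\frac14\bth\gamma^a\cD\theta+\frac s8\,\bth\gamma^a\phi-\frac{s^2}{32}f^a
\ee
and $\phi$, $f^a$ are the composite gauge fields of $S$-supersymmetry and conformal boosts. This identity involves only the Weyl multiplet, so it holds for any choice of compensator. If $V=V(X,\bar X)$ is a function of chiral multiplets $(X^I,\Omega^I,F^I)$ of weight one, then $V(\theta)=V(X(\theta),\bar X(\theta))$ with
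\be\label{Xth}
X(\theta)=X+\frac1{\sqrt2}\bth\Omega+\frac14\bth P_L(\slashed\cD X+F)\theta+\frac s{8\sqrt2}\,\bth\slashed\cD\Omega+\frac{s^2}{128}\Box X .
\ee
The action is invariant under the undeformed superconformal transformations of the bulk fields. Under $Q$, $S$ and $K$ transformations with parameters $\epsilon$, $\eta$ and $\lambda^a$, the goldstino varies as
\be\label{dth}
\delta\theta=-\epsilon_0+\zeta^\mu\cD_\mu\theta-\frac12M\eta_0+\frac s4\,\slashed k_0\theta
-\frac1{32}\big(\bth\slashed\zeta R^{ab}(Q)\big)\gamma_{ab}\theta-\frac{\ii s^2}{128}\slashed B\gamma_*\epsilon .
\ee
Here $R_{ab}(Q)$ and $B_{ab}$ are the gravitino and $U(1)$ curvatures, $\slashed B=\gamma^{ab}B_{ab}$, and
\be\label{defs}
\begin{gathered}
M=\frac12(s+\gamma_*p)+\frac14\gamma_*\slashed j,\\
\epsilon_0=\epsilon-\zeta^\mu\psi_\mu,\qquad \eta_0=\eta-\zeta^\mu\phi_\mu,\qquad k_0^a=\lambda^a-\zeta^\mu f^a_\mu .
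\end{gathered}
\ee
The vector $\zeta$ is the unique solution of the linear algebraic equation
\be\label{zeta}
\zeta^\mu e_\mu^a=\frac14\bth\gamma^a\epsilon_0-\frac s{16}\bth\gamma^a\eta_0+\frac{s^2}{32}k_0^a .
\ee
Under the remaining symmetries $\theta$ transforms like a supersymmetry parameter.

\paragraph{(ii) Action without auxiliary fields.} Let $S_0=[N(X,\bar X)]_D+[{\cal W}(X)]_F$ be the standard matter-coupled action, with $N\neq0$ and $N_{I\bar J}$ invertible. Let $F_0^I$ and $A_{0\,\mu}$ be the values of its auxiliary fields in the absence of the brane. Eliminating $F^I$ and $A_\mu$ from $S_0+S_{\rm br}$ gives exactly
\be\label{onshell}
S=\big(S_0+S_{\rm br}\big)\Big|_{F_0,A_0}-\int\d^4x\,e\,s^2\Big(\frac1{32}V_IN^{I\bar J}V_{\bar J}+\frac{V^2}{64N}\Big).
\ee

\paragraph{(iii) Pure supergravity.} For a single compensator and constant tension, \eqref{onshell} equals the action \eqref{main} evaluated on the fields
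\be\label{redef}
\begin{aligned}
e'^a_\mu&=(1+\sigma)\,e^a_\mu,\\
\psi'_\mu&=(1-\sigma)\,\psi_\mu-\frac{\kappa^2T}{48}\,s\,\gamma_\mu\theta+\sigma\big(\gamma_\mu\gamma^\nu\upsilon_\nu-3\upsilon_\mu\big),
\end{aligned}
\ee
where $\sigma=\kappa^2Ts^2/384$ and $\upsilon_\mu=\psi_\mu+D_\mu\theta$. No other value of the coefficient $1/256$ in \eqref{main} is compatible with local supersymmetry.

\medskip
The transformation law \eqref{dth} is derived in Appendix \ref{a:dth}. The other statements are derived below.

\subsection{Relation to the superspace action}

We first record a counting rule. Assign dimension $0$ to $e^a_\mu$ and to the scalars, $\frac12$ to $\psi_\mu$ and $\Omega$, $1$ to $\partial_\mu$, $A_\mu$ and $F$, and $-\frac12$ to $\theta$ and $\epsilon$. Supersymmetry preserves this dimension, and the brane Lagrangian has dimension zero. The only factor of negative dimension in it is the undifferentiated $\theta$. Hence \emph{a monomial whose other factors have total dimension $d$ contains $2d$ undifferentiated $\theta$'s}, and it vanishes if $d>2$. The same reasoning shows that every covariant power series in $\theta$ of fixed dimension terminates.

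Now take one compensator $X$, with
\be\label{pure}
N=-\frac3{\kappa^2}X\bar X,\qquad {\cal W}=\frac m{\kappa^2}X^3,\qquad V=T(X\bar X)^2,
\ee
and fix the gauge $X=1$, $\Omega=0$, $b_\mu=0$. This is old minimal supergravity. The gauge is preserved if a $Q$-transformation is accompanied by
\be\label{comp}
P_L\eta=-\frac12P_L(F-\ii\slashed A)\epsilon,\qquad \lambda_\mu=\frac14(\bar\eta\psi_\mu-\bar\epsilon\phi_\mu).
\ee

The action \eqref{def} and the brane action of \cite{BMST}, in the static and Wess-Zumino gauges, then share three properties. They are invariant under the same off-shell transformations of the supergravity fields. In both, the goldstino variation starts with $-\epsilon$. Both reduce to $-T\int e$ when the goldstino vanishes (we use the overall sign of \cite{BHKMS}).

For either action, let $\alpha$ be the parameter of the finite transformation that sets the goldstino to zero. It is found by iteration as a terminating local series $\alpha=\theta+\dots$, which can be inverted in the same way. By invariance, both actions equal $-T\int\exp(\delta_\alpha)\,e$ when written in terms of $\alpha$, where $\delta_\alpha$ includes the compensating transformations \eqref{comp}. They therefore differ only by a local redefinition of the goldstino.

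\subsection{Evaluating the determinant}\label{s:det}

We apply $\delta\equiv\delta_\theta$ repeatedly to the vielbein, using \eqref{weyl} and \eqref{dep}. The first two variations are $\delta e^a=\frac12\bth\gamma^a\psi$ and $\delta^2e^a=\frac12\bth\gamma^a\cD\theta$. Varying the connections in $\cD\theta$ and using the Fierz identity \eqref{fierz}, we find
\be\label{dD}
\begin{aligned}
\delta(\cD\theta)&=\Big(\frac14\theta\bth+\frac18\gamma_{ab}\theta\bth\gamma^{ab}-\frac34\gamma_*\theta\bth\gamma_*\Big)\phi+\frac14\Delta\omega^{ab}\gamma_{ab}\theta\\
&=M\phi+\frac14\Delta\omega^{ab}\gamma_{ab}\theta .
\end{aligned}
\ee
Since $\bth\gamma^aM=\frac32s\,\bth\gamma^a$ by \eqref{Mid}, the higher variations are
\be\label{higher}
\begin{aligned}
\delta^3e^a&=\frac34s\,\bth\gamma^a\phi+\frac18\bth\gamma^{abc}\theta\,\Delta\omega_{bc},\\
\delta^4e^a&=-\frac34s^2f^a+\frac34s\,\bth\gamma^a\Delta\phi+\frac18\bth\gamma^{abc}\theta\,\delta\Delta\omega_{bc},\\
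\delta^5e^a&=\frac18\bth\gamma^{abc}\theta\,\delta^2\Delta\omega_{bc},\qquad \delta^6e^a=0 .
\end{aligned}
\ee
The series stops because $\delta f^a=\cO(\theta)$, $\delta\Delta\phi=\cO(\theta^2)$ and $\delta^3\Delta\omega=\cO(\theta^3)$.

The terms of $\sum_n\delta^ne^a/n!$ that contain neither $\Delta\omega$ nor $\Delta\phi$ add up to $\tilde e^a$. By \eqref{dep} and \eqref{dRQ}, the remainder $\mathbb E^a-\tilde e^a$ consists of terms of the types
\be
\theta^3\,e\,R(Q),\qquad \theta^4\,\psi\,R(Q),\qquad \theta^4\,\cD\theta\,R(Q),\qquad \theta^4\,e\,C,\qquad \theta^4\,e\,B,
\ee
where $C$ is the covariant Weyl tensor. The remainder is $\cO(\theta^3)$, so it enters the determinant linearly. Its cofactor is needed only to first order in undifferentiated $\theta$'s, which supplies a factor $\theta\psi$ or $\theta\cD\theta$.

A product of three $\theta$'s is a spinor, and a product of four is proportional to $s^2$. Thus $e^{-1}(\det\mathbb E-\det\tilde e)$ is a sum of Lorentz-invariant contractions of four kinds:
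\begin{center}
\begin{tabular}{lll}
curvature & its representation & contracted with\\ \hline
$R(Q)$ & $(\frac32,0)+{\rm c.c.}$ & $\theta^3$, in $(\frac12,0)+{\rm c.c.}$\\[2pt]
$R(Q)$ & $(\frac32,0)+{\rm c.c.}$ & $s^2\psi_a$ or $s^2\cD_a\theta$, in $(1,\frac12)+(0,\frac12)+{\rm c.c.}$\\[2pt]
$C$ & $(2,0)+{\rm c.c.}$ & $s^2$, a scalar\\[2pt]
$B$ & $(1,0)+{\rm c.c.}$ & $s^2$, a scalar
\end{tabular}
\end{center}
None of these products contains a singlet. This proves $\det\mathbb E=\det\tilde e$.

For a chiral multiplet, \eqref{chiral} gives $\delta X=\frac1{\sqrt2}\bth\Omega$ and $\delta^2X=\frac12\bth P_L(\slashed\cD X+F)\theta$. With \eqref{three}, the next variation is
\be
\delta^3X=\frac1{2\sqrt2}\Big(\frac12j^a\,\bth\cD_a\Omega+s_L\,\bth\slashed\cD\Omega\Big)=\frac{3s}{4\sqrt2}\,\bth\slashed\cD\Omega .
\ee
Furthermore $\delta\cD_a\Omega=\frac1{\sqrt2}P_L(\gamma^b\cD_a\cD_bX+\cD_aF)\theta$, up to terms $\theta R(Q)\Omega$ and $\theta BX$. These do not contribute to $\delta^4X$, because neither $R(Q)\Omega$ nor $BX$ contains a scalar. Using \eqref{four} we obtain $\delta^4X=\frac3{16}s^2\Box X$ and $\delta^5X=0$. This proves \eqref{Xth}.

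\subsection{Eliminating the auxiliary fields}

Let $a$ denote the deviations $F^I-F^I_0$ and $A_\mu-A_{0\,\mu}$. The Lagrangian of $S_0$ depends on them only through
\be\label{hess}
\frac12\,aHa\equiv N_{I\bar J}(F-F_0)^I(\bar F-\bar F_0)^{\bar J}-N(A-A_0)^2 .
\ee
By the counting rule, after an integration by parts the brane Lagrangian depends on them through $aJ+s^2q(a,a)$. Here $q$ is a quadratic form, and $J=J_2+\cO(\theta^3)$, where $J_2$ is bilinear in $\theta$ and contains no other fermions and no derivatives. Since $s^2J=0$, the equation for $a$ has the exact solution $a=-H^{-1}J$. Substituting it adds $-\frac12JH^{-1}J=-\frac12J_2H^{-1}J_2$ to the Lagrangian.

It remains to read off $J_2$. The field $A_\mu$ enters $V\det\tilde e/e$ through $\cD\theta$, with the term $\frac{3\ii}8VA_aj^a$. It also enters $V(\theta)$ through $\cD_aX$ and $\cD_a\bar X$. The homogeneity relations $V_IX^I=V_{\bar I}\bar X^{\bar I}=2V$ turn this contribution into $-\frac\ii2VA_aj^a$. The linear couplings in the Lagrangian are therefore
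\be\label{J2}
\frac\ii8VA_aj^a-\frac14\big(s_LV_IF^I+s_RV_{\bar I}\bar F^{\bar I}\big).
\ee
With $j^aj_a=4s^2$ and $s_Ls_R=\frac12s^2$, equations \eqref{hess} and \eqref{J2} give \eqref{onshell}.

To pass to Poincar\'e variables, write $V=(\kappa^2N/3)^2U(z,\bar z)$. In the gauge $N=-3/\kappa^2$ the function $U$ is the contribution of the brane to the scalar potential. Homogeneity implies $V_IN^{I\bar J}V_{\bar J}=4U^2/N+g^{\alpha\bar\beta}U_\alpha U_{\bar\beta}$, with $g_{\alpha\bar\beta}$ the K\"ahler metric. The last term of \eqref{onshell} becomes
\be\label{quartic}
\frac1{64}\int\d^4x\,e\,s^2\big(3\kappa^2U^2-2g^{\alpha\bar\beta}U_\alpha U_{\bar\beta}\big).
\ee

As a check, set $U=T$ and introduce the canonical goldstino $\chi=\sqrt{T/2}\,\theta$. Then \eqref{quartic} gives $(\frac13+\frac1{24})\kappa^2(\bar\chi P_L\chi)(\bar\chi P_R\chi)$, where the two coefficients come from $F$ and $A_\mu$ respectively. These are the two constant quartic terms in eq.~(2.1) of \cite{BFKP}.

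\subsection{Pure de Sitter supergravity}\label{s:pure}

We return to the model \eqref{pure} in the gauge $X=1$, $\Omega=0$, $b_\mu=0$. Here $F_0=m$ and $A_0=0$, and $S_0$ reduces to $S_{\rm SG}$. Equation \eqref{onshell} reads
\be\label{SB}
S=S_{\rm SG}-T\int\d^4x\,|X(\theta)|^4\det\tilde e+\frac{3\kappa^2T^2}{64}\int\d^4x\,e\,s^2 .
\ee
Define
\be
\hp_\mu=\phi_\mu+\frac m2\psi_\mu,\qquad f=f_a{}^a,\qquad \hat f=f-m^2 .
\ee
We will show that the middle term of \eqref{SB} differs from $-T\int\det\cE$ by terms linear in $\hp$ and $\hat f$, and that these two quantities are the field equations of $S_{\rm SG}$.

From \eqref{covder} we have $\cD_aX=0$, $\cD_a\Omega=-\sqrt2P_L\hp_a$ and $\Box X=2f+\bar\psi^aP_L\hp_a$. Hence
\be
X(\theta)=1+\frac m4s_L-\frac s8\,\bth P_R\gamma^a\hp_a+\frac{s^2}{128}\big(2f+\bar\psi^aP_L\hp_a\big).
\ee
Let $w=1+ms/8+m^2s^2/64$, so that $w^4=1+ms/2+5m^2s^2/32$ and $\cE^a=w\,(e^a+\frac14\bth\gamma^aD\theta)+\frac12\bth\gamma^a\psi$. Then
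\be
\begin{aligned}
|X(\theta)|^4&=w^4\Big[1-\frac s4\,\bth\gamma^a\hp_a+s^2\Big(\frac f{16}-\frac{m^2}{32}+\frac1{64}\bar\psi^a\hp_a\Big)\Big],\\
w\,\tilde e^a&=\cE^a+\frac s8\,\bth\gamma^a\hp-\frac{s^2}{32}f^a .
\end{aligned}
\ee
With $\cE_a^\mu$ the inverse of $\cE^a_\mu$, it follows that
\be\label{prod}
|X(\theta)|^4\det\tilde e=\det\cE\,\Big[1+\frac s8\,\bth\gamma^a(\cE_a^\mu-2e_a^\mu)\hp_\mu+s^2\Big(\frac{\hat f}{32}+\frac1{64}\bar\psi^a\hp_a\Big)\Big].
\ee

In the second term it suffices to know $\cE^a_\mu=e_\mu^b(\delta_b^a+h_b{}^a)$ to first order in undifferentiated $\theta$'s. To that order $h_b{}^a=\frac12\bth\gamma^a\Xi_b$, with $\Xi_b=\psi_b+\frac12D_b\theta$. By \eqref{four}, $s\,h_b{}^a\,\bth=\frac18s^2\,\bar\Xi_b\gamma^a$. Therefore
\be
\begin{aligned}
\frac{\det\cE}e\,s\,\bth\gamma^a(\cE_a^\mu-2e_a^\mu)\hp_\mu
&=-s\,(1+h_c{}^c)\,\bth\gamma^a\hp_a-s\,h_a{}^b\,\bth\gamma^a\hp_b\\
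&=-s\,\bth\gamma^a\hp_a-\frac{s^2}4\,\bar\Xi^a\hp_a .
\end{aligned}
\ee
Since $2\Xi_a-\psi_a=\upsilon_a$, we arrive at the exact identity
\be\label{key}
|X(\theta)|^4\det\tilde e=\det\cE+e\,\Delta,\qquad
\Delta=-\frac s8\,\bth\gamma^a\hp_a-\frac{s^2}{64}\,\bar\upsilon^a\hp_a+\frac{s^2}{32}\hat f .
\ee

Next we vary $S_{\rm SG}$. The spin connection extremizes this action and can be held fixed. The constraint \eqref{constr} on $R(Q)$ implies $\gamma^{abc}\hat D_b\psi_c=-2\gamma^{ab}\hp_b$, so a variation of the gravitino changes the Lagrangian by $2\kappa^{-2}e\,\delta\bar\psi_a\gamma^{ab}\hp_b$. Under $\delta e^a=\sigma e^a$, the Einstein, Rarita-Schwinger, mass and cosmological terms scale with weights $2$, $1$, $2$ and $4$. The Lagrangian then changes by
\be
\frac{e\sigma}{2\kappa^2}\big(2R+2\bar\psi_a\gamma^{ab}\hp_b+m\bar\psi_a\gamma^{ab}\psi_b+24m^2\big)
=\frac{e\sigma}{\kappa^2}\big(2\bar\psi_a\gamma^{ab}\hp_b-12\hat f\big),
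\ee
where we used the expression for $f$ in \eqref{constr}. Combining the two variations, for $\delta e^a=\sigma e^a$ and $\delta\psi=\pi-\sigma\psi$ we have
\be\label{dSG}
\delta S_{\rm SG}=\frac1{\kappa^2}\int\d^4x\,e\,\big(2\bar\pi_a\gamma^{ab}\hp_b-12\sigma\hat f\big).
\ee

The redefinition \eqref{redef} is of this form, with $\bar\pi_a\gamma^{ab}=\frac{\kappa^2T}{16}s\,\bth\gamma^b+3\sigma\bar\upsilon^b$. Comparison with \eqref{key} shows that \eqref{dSG} equals $-T\int e\Delta$.

This first variation is the whole change of $S_{\rm SG}$. Indeed, the shifts are $\delta\psi=\cO(\theta^3)$ and $\delta e=\cO(\theta^4)$, and each derivative lowers the order by at most one. The terms of second order in the shifts are at worst $\delta\psi\,\partial\delta\psi=\cO(\theta^5)=0$. The same counting shows that \eqref{redef} is inverted by reversing the sign of $T$.

In $\det\cE$ the change of the spin connection is $\cO(\theta^3)$ and multiplies $\theta^2$, so it drops out. What remains is
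\be
\delta\det\cE=e\Big(4\sigma+\frac12\bth\gamma^a\pi_a\Big)=\kappa^2Te\,s^2\Big(\frac1{96}-\frac1{24}\Big)=-\frac{\kappa^2T}{32}\,e\,s^2 .
\ee
Thus $S_{\rm SG}-T\int\det\cE$, evaluated on $(e',\psi')$, reproduces the first two terms of \eqref{SB} plus $\frac1{32}\kappa^2T^2\int es^2$. Since $\frac3{64}-\frac1{32}=\frac1{64}$, the action \eqref{SB} is equal to
\be\label{final}
S=S_{\rm SG}-T\int\d^4x\,\det\cE+\frac{\kappa^2T^2}{64}\int\d^4x\,e\,(\bth\theta)^2
\ee
evaluated on $(e',\psi')$. The term proportional to $s^2$ inside the determinant in \eqref{main} contributes only linearly, so \eqref{final} is \eqref{main}.

\subsection{Local supersymmetry of the final action}

Eliminating auxiliary fields and redefining fields both preserve gauge invariance. The complete transformations of \eqref{main} are thus given by \eqref{weyl} and \eqref{dth}, with the parameters \eqref{comp} and $a=-H^{-1}J$, rewritten in the variables \eqref{redef}.

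From \eqref{J2} we have $\bar F=m-\frac16\kappa^2Ts_L$ and $A_a=-\frac\ii{48}\kappa^2Tj_a$, up to $\cO(\theta^3)$. Dropping the primes, and modulo a local Lorentz rotation, the first terms are
\be\label{lead}
\begin{aligned}
\delta e^a_\mu&=\frac12\bar\epsilon\gamma^a\psi_\mu+\cO(\theta^4),\qquad\delta\theta=-\epsilon+\cO(\theta),\\
\delta\psi_\mu&=\hat D_\mu\epsilon-\frac{\kappa^2T}{32}\big[\gamma_\mu(s-\gamma_*p)+\gamma_*j_\mu\big]\epsilon+\cO(\theta^3).
\end{aligned}
\ee
One can check the last coefficient of \eqref{final} directly. By \eqref{three}, the correction to $\delta\psi_\mu$ changes the mixing term $-\frac T2e\,\bth\gamma^\mu\psi_\mu$ by $\frac1{16}\kappa^2T^2e\,s\,\bth\epsilon$. This cancels the variation of $\frac1{64}\kappa^2T^2es^2$.

Finally, no other coefficient is possible, whatever local transformation rules regular at $\theta=0$ one tries. Start from the maximally symmetric solution of \eqref{main} with $\psi=\theta=0$. Finite gauge transformations produce from it solutions with arbitrary $\theta(x)$. Now add $c\int es^2$ to the action and evaluate the new field equations on these configurations. The equations of $e$ and $\psi$ are violated only at total degree four or higher in $\theta$ and its derivatives. The equation of $\theta$ is violated by $4ce\,s\,\theta$, which has degree three.

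A local symmetry with $\delta\theta=-\epsilon+\dots$ would give a Noether identity expressing the equation of $\theta$ through the other two. The violation would then have degree at least four, so $c=0$. In particular, $S_{\rm SG}-T\int\det\cE$ by itself is not locally supersymmetric.

\section{A comment on the Volkov-Soroka one-form}\label{s:VS}

For $m=0$, the one-form $\cE^a$ is the one introduced by Volkov and Soroka \cite{VS} when they gauged the super-Poincar\'e group (see also \cite{CLNV}). For $m\neq0$ it is the $OSp(1|4)$ analogue of that form.

To see this, regard $(e^a,\omega^{ab},\psi)$ as an $OSp(1|4)$ connection. A fermionic gauge transformation with parameter $\theta$ acts as
\be
\delta e^a=\frac12\bth\gamma^a\psi,\qquad\delta\psi=\hat D\theta,\qquad\delta\omega^{ab}=-\frac m2\bth\gamma^{ab}\psi .
\ee
Using \eqref{three} one finds $\delta^2e^a=\frac12\bth\gamma^a\hat D\theta$, $\delta^3e^a=-\frac m4s\,\bth\gamma^a\psi$, $\delta^4e^a=-\frac m4s\,\bth\gamma^a\hat D\theta$ and $\delta^5e^a=0$. The finite transformation of the vielbein is therefore
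\be
e^a+\frac12\Big(1-\frac{ms}{12}\Big)\bth\gamma^a\psi+\frac14\Big(1-\frac{ms}{24}\Big)\bth\gamma^a\hat D\theta .
\ee
After the rescaling $\theta\to(1+ms/12)\,\theta$ this is precisely \eqref{calE}. On an anti-de Sitter background with $\psi=0$, it is the Cartan form underlying Zumino's goldstino action \cite{Zumino}.

In the Volkov-Soroka action the dressed forms are substituted in every term, including the Einstein and Rarita-Schwinger terms. Invariance is then automatic, but the goldstino also appears in terms of order $1/\kappa^2$. In \eqref{main} the supergravity action is left undressed, and the goldstino occurs only in the term proportional to the tension. That this is possible at all is not obvious, because $S_{\rm SG}$ is not invariant under $OSp(1|4)$ gauge transformations. Section \ref{s:pure} shows that the whole mismatch is compensated by the single contact term in \eqref{final}.

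\section{Discussion and outlook}

We have obtained the component action of the goldstino 3-brane and the transformation law of its goldstino to all orders. With chiral matter, the action is given by \eqref{etilde}, \eqref{Xth} and \eqref{onshell}. Without matter it reduces to \eqref{main}. The physical content is that of \cite{BMST,BFKP,HY}, and in the gauge $\theta=0$ all these actions coincide. The gain is in gauges that keep the goldstino, such as those used to study the high-energy interactions of the longitudinal gravitino. There every goldstino vertex now follows from expanding one $4\times4$ determinant.

Two limitations should be stated. First, with matter, the terms of \eqref{onshell} that are $\cO(\theta^3)$ still contain $\phi_\mu$, $f_a{}^a$, $\slashed\cD\Omega$ and $\Box X$. We expect that they can be removed by the method of Section \ref{s:pure}, but we have carried this out only for pure supergravity. Second, for the equivalence with the nilpotent superfield actions we rely on \cite{BHKMS}; we have not written out that map in components.

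The argument of Section \ref{s:det} depends on there being only four supercharges. With extended supersymmetry, products of $\theta$'s contain higher spins and can couple to the Weyl tensor. It would be interesting to determine which of these couplings survive in the $N=2$ theory.

\appendix

\section{Notation and spinor identities}\label{a:conv}

The metric is mostly plus, $\gamma_*^2=1$ and $P_{L,R}=\frac12(1\pm\gamma_*)$. For anticommuting Majorana spinors, $\bar\chi\Gamma\lambda=\bar\lambda\Gamma\chi$ if $\Gamma=1,\gamma_*,\gamma_*\gamma^a,\gamma^{abc}$. The sign is opposite for $\Gamma=\gamma^a,\gamma^{ab}$, so that $\bth\gamma^a\theta=\bth\gamma^{ab}\theta=0$. The Fierz identity reads
\be\label{fierz}
\theta\bth=-\frac14\big(s+\gamma_*p-\gamma_*\slashed j\big),\qquad P_R\theta\,\bth P_R=-\frac12s_RP_R .
\ee
Products of three $\theta$'s obey
\be\label{three}
(\bth\Gamma\theta)\,\bth=-s\,\bth\Gamma\qquad\text{for}\quad\Gamma=\gamma_*,\ \gamma_*\gamma^a,\ \gamma^{abc}.
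\ee
The case $\Gamma=\gamma_*$ says that three Weyl components of the same chirality multiply to zero. In the other cases, Lorentz covariance fixes each chiral projection up to a constant, and multiplying the first identity \eqref{fierz} by $\bth$ determines the constant. It follows that
\be\label{four}
s\,\theta\bth=-\frac14s^2,\qquad j^aj_a=4s^2,\qquad s_Ls_R=\frac12s^2,
\ee
and that the matrix $M$ of \eqref{defs} satisfies
\be\label{Mid}
\bth\gamma^aM=\frac32s\,\bth\gamma^a,\qquad M\gamma^a\theta=\frac32s\,\gamma^a\theta .
\ee

\section{Superconformal transformation rules}\label{a:sc}

The following rules are standard; see Chapters 16 and 17 of \cite{FVP}, and \cite{FSTP}. The Weyl multiplet consists of the one-forms $e^a$, $\psi$, $b$ and $A$. With $D=\d+\frac14\omega^{ab}\gamma_{ab}$ and $\cD\epsilon=(D+\frac12b-\frac{3\ii}2A\gamma_*)\epsilon$, its $Q$, $S$ and $K$ transformations are
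\be\label{weyl}
\begin{aligned}
\delta e^a&=\frac12\bar\epsilon\gamma^a\psi,&\qquad\delta\psi&=\cD\epsilon-e^a\gamma_a\eta,\\
\delta b&=\frac12\bar\epsilon\phi-\frac12\bar\eta\psi+2\lambda_ae^a,&\qquad\delta A&=-\frac\ii2\bar\epsilon\gamma_*\phi+\frac\ii2\bar\eta\gamma_*\psi .
\end{aligned}
\ee
The algebra closes off shell. The gauge fields $\omega^{ab}$, $\phi$ and $f^a$ are determined by curvature constraints. We need the following consequences, the last one for $b=0$:
\be\label{constr}
R(Q)\equiv\cD\psi-e^a\gamma_a\wedge\phi,\qquad\gamma^aR_{ab}(Q)=0,\qquad
f_a{}^a=-\frac1{12}\big(R-\bar\psi_a\gamma^{ab}\phi_b\big).
\ee
The constraint places $R_{ab}(Q)$ in $(\frac32,0)+(0,\frac32)$. Under $Q$-supersymmetry,
\be\label{dep}
\begin{aligned}
\delta\omega^{ab}&=\frac12\bar\epsilon\gamma^{ab}\phi+\Delta\omega^{ab},&\qquad\Delta\omega^{ab}&=-\frac12e^c\,\bar\epsilon\gamma_cR^{ab}(Q),\\
\delta\phi&=-f^a\gamma_a\epsilon+\Delta\phi,&\qquad\Delta\phi&=-\frac\ii4e^c\,\slashed B\gamma_c\gamma_*\epsilon ,
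\end{aligned}
\ee
and $\delta f^a$ is a product of $e^c$, $\epsilon$ and covariant fields. Here $B_{ab}$ is the supercovariant field strength of $A$, called $R_{ab}(T)$ in \cite{FVP}. Variations of covariant fields contain no derivatives of $\epsilon$. In particular,
\be\label{dRQ}
\delta R_{ab}(Q)=\frac14C_{abcd}\gamma^{cd}\epsilon+\frac\ii{16}\big(\gamma_{ab}\slashed B+3\slashed B\gamma_{ab}\big)\gamma_*\epsilon .
\ee

A chiral multiplet of weight one, with $\Omega=P_L\Omega$, transforms as
\be\label{chiral}
\delta X=\frac1{\sqrt2}\bar\epsilon\Omega,\qquad
\delta\Omega=\frac1{\sqrt2}P_L(\slashed\cD X+F)\epsilon+\sqrt2XP_L\eta,\qquad
\delta F=\frac1{\sqrt2}\bar\epsilon\slashed\cD\Omega .
\ee
Under $Q$-supersymmetry, $\delta\cD_aX=\frac1{\sqrt2}\bar\epsilon\cD_a\Omega$. If $\nabla$ denotes the derivative containing $\omega$, $b$ and $A$, with $\nabla X=(\d-b-\ii A)X$, then
\be\label{covder}
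\begin{aligned}
\cD_\mu X&=\nabla_\mu X-\frac1{\sqrt2}\bar\psi_\mu\Omega,\\
\cD_\mu\Omega&=\nabla_\mu\Omega-\frac1{\sqrt2}P_L(\slashed\cD X+F)\psi_\mu-\sqrt2XP_L\phi_\mu,\\
\Box X&=\nabla^a\cD_aX+2f_a{}^aX-\frac1{\sqrt2}\bar\psi^a\cD_a\Omega+\frac1{\sqrt2}\bar\phi^a\gamma_a\Omega .
\end{aligned}
\ee

\section{The transformation law of the goldstino}\label{a:dth}

Let $h^A(t)=\exp(t\delta_\theta)h^A$ denote the superconformal gauge fields transformed with parameter $t\theta$. They obey $\dot h^A=\delta^A_Q\,\d\theta+h^Bu_B{}^A$. The coefficients $u_B{}^A$ depend on $\theta$ and on the curvatures, and are read off from \eqref{weyl} and \eqref{dep}.

Make a gauge transformation of the original fields and vary $\theta$. Because the algebra closes, the fields at time $t$ change by a gauge transformation with some parameters $\Lambda^A(t)$. The parameter associated with $e^a$ is that of a covariant translation. The commutator $[\delta_\Lambda,\delta_\theta]$ has parameters $\Lambda^Bu_B{}^A$, as one sees by comparing the terms that contain $\d\Lambda$. Hence the $\Lambda^A(t)$ obey the same linear equations as the $h^A(t)$, with $\d\theta$ replaced by $\delta\theta$.

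A diffeomorphism along a vector $\zeta$ gives the particular solution $\zeta^\mu h^A_\mu(t)$, with $\delta\theta=\zeta^\mu\partial_\mu\theta$. We subtract it, and denote by $\xi^a$, $\varepsilon$, $\vartheta$, $\nu$ and $k^a$ the remaining quantities associated with $e^a$, $\psi$, $\cD\theta$, $\phi$ and $f^a$. By \eqref{dD} and \eqref{dep} they satisfy
\be\label{ode}
\begin{gathered}
\dot\xi^a=\frac12\bth\gamma^a\varepsilon,\qquad\dot\varepsilon=\vartheta,\qquad
\dot\vartheta=M\nu+\frac14\Delta\omega^{ab}[\xi]\,\gamma_{ab}\theta,\\
\dot\nu=-\slashed k\theta+\Delta\phi[\xi],\qquad\dot k^a=\cO(\theta\xi).
\end{gathered}
\ee
Here $[\xi]$ means that $e^c$ is replaced by $\xi^c$, and the curvatures are taken at time $t$. The initial values are $-\zeta^a$, $\epsilon_0$, $\vartheta_0\equiv\delta\theta-\zeta^\mu\cD_\mu\theta$, $\eta_0$ and $k_0^a$.

We now choose $\zeta$ and $\delta\theta$ so that $\xi(1)=\varepsilon(1)=0$. The dressed fields then change by a diffeomorphism together with Lorentz, Weyl, $U(1)$, $S$ and $K$ transformations. All of these leave $\int eV$ invariant, so \eqref{def} is invariant.

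At lowest order the two conditions give $\vartheta_0=-\epsilon_0+\cO(\theta^2)$ and $\zeta^a=\frac14\bth\gamma^a\epsilon_0+\cO(\theta^3)$. Hence $\xi(t)=-(1-t)^2\zeta+\cO(\theta^3)$. This accuracy suffices in the curvature terms, where $\xi$ multiplies at least two more $\theta$'s. Integrating \eqref{ode} with the help of \eqref{Mid}, we obtain the exact conditions
\be\label{cond}
\begin{aligned}
0&=\epsilon_0+\vartheta_0+\frac12M\eta_0-\frac s4\,\slashed k_0\theta+{\cal C},\\
0&=-\zeta^a+\frac12\bth\gamma^a\epsilon_0+\frac14\bth\gamma^a\vartheta_0+\frac s8\,\bth\gamma^a\eta_0-\frac{s^2}{32}k_0^a ,
\end{aligned}
\ee
where
\be\label{calC}
{\cal C}=\frac1{32}\big(\bth\slashed\zeta R^{ab}(Q)\big)\gamma_{ab}\theta
+\frac1{160}\big(\bth\slashed\zeta\,\delta_\theta R^{ab}(Q)\big)\gamma_{ab}\theta-\frac1{10}M\Delta\phi[\zeta].
\ee
The second condition has no curvature term, and $\bth\gamma^a{\cal C}=0$, because no vector can be formed from $s^2$, $\epsilon_0$ and $R(Q)$. Eliminating $\vartheta_0$ from \eqref{cond} gives \eqref{zeta}.

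The last two terms of \eqref{calC} are $\cO(\theta^4)$, so in them we may set $\zeta^a=\frac14\bth\gamma^a\epsilon$. The Weyl tensor does not contribute, since $(2,0)\otimes(\frac12,0)$ and $(2,0)\otimes(0,\frac12)$ contain no spinor. For left-handed $\epsilon$, the identity \eqref{fierz} gives $\slashed\zeta P_R\theta=-\frac12s_R\epsilon$ and $\bth\slashed\zeta P_L=\frac12s_R\bar\epsilon$. Using $\gamma^a\slashed B\gamma_a=0$, $\gamma^{ab}\slashed B\gamma_{ab}=4\slashed B$ and $\gamma^{ab}\gamma_{ab}=-12$, we find that the two terms equal $\frac\ii{640}s^2\slashed B\epsilon$ and $\frac\ii{160}s^2\slashed B\epsilon$.

Including the conjugate chirality, their sum is $\frac\ii{128}s^2\slashed B\gamma_*\epsilon$. The first condition in \eqref{cond} is then the transformation law \eqref{dth}.

\begin{thebibliography}{99}
\bibitem{VA} D.~V.~Volkov and V.~P.~Akulov, ``Is the neutrino a Goldstone particle?,'' Phys.\ Lett.\ B {\bf 46} (1973) 109.
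\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, ``De Sitter vacua in string theory,'' arXiv:hep-th/0301240.
\bibitem{VS} D.~V.~Volkov and V.~A.~Soroka, ``Higgs effect for Goldstone particles with spin 1/2,'' JETP Lett.\ {\bf 18} (1973) 312.
\bibitem{DZ} S.~Deser and B.~Zumino, ``Broken supersymmetry and supergravity,'' Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 1433.
\bibitem{BFKP} E.~A.~Bergshoeff, D.~Z.~Freedman, R.~Kallosh and A.~Van Proeyen, ``Pure de Sitter supergravity,'' arXiv:1507.08264.
\bibitem{HY} F.~Hasegawa and Y.~Yamada, ``Component action of nilpotent multiplet coupled to matter in 4 dimensional $N=1$ supergravity,'' arXiv:1507.08619.
\bibitem{KW} R.~Kallosh and T.~Wrase, ``De Sitter supergravity model building,'' arXiv:1509.02137.
\bibitem{SWW} M.~Schillo, E.~van der Woerd and T.~Wrase, ``The general de Sitter supergravity component action,'' arXiv:1511.01542.
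\bibitem{BMST} I.~Bandos, L.~Martucci, D.~Sorokin and M.~Tonin, ``Brane induced supersymmetry breaking and de Sitter supergravity,'' arXiv:1511.03024.
\bibitem{BHKMS} I.~Bandos, M.~Heller, S.~M.~Kuzenko, L.~Martucci and D.~Sorokin, ``The goldstino brane, the constrained superfields and matter in $N=1$ supergravity,'' arXiv:1608.05908.
\bibitem{DGS} L.~V.~Delacr\'etaz, V.~Gorbenko and L.~Senatore, ``The supersymmetric effective field theory of inflation,'' arXiv:1610.04227.
\bibitem{BNPZ} S.~Bansal, S.~Nagy, A.~Padilla and I.~Zavala, ``St\"uckelberg path to pure de Sitter supergravity,'' Phys.\ Rev.\ D {\bf 111} (2025) 125004, arXiv:2411.05710.
\bibitem{Townsend} P.~K.~Townsend, ``Cosmological constant in supergravity,'' Phys.\ Rev.\ D {\bf 15} (1977) 2802.
\bibitem{FVP} D.~Z.~Freedman and A.~Van Proeyen, {\it Supergravity}, Cambridge University Press, 2012.
\bibitem{IK} E.~A.~Ivanov and A.~A.~Kapustnikov, ``On a model independent description of spontaneously broken $N=1$ supergravity in superspace,'' Phys.\ Lett.\ B {\bf 143} (1984) 379.
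\bibitem{CLNV} T.~E.~Clark, S.~T.~Love, M.~Nitta and T.~ter Veldhuis, ``Gauging nonlinear supersymmetry,'' arXiv:hep-th/0512078.
\bibitem{Zumino} B.~Zumino, ``Nonlinear realization of supersymmetry in de Sitter space,'' Nucl.\ Phys.\ B {\bf 127} (1977) 189.
\bibitem{FSTP} S.~Ferrara, M.~Samsonyan, M.~Tournoy and A.~Van Proeyen, ``The supercurrent and Einstein equations in the superconformal formulation,'' arXiv:1705.02272.
\end{thebibliography}

\end{document}
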